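\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of supnorm estimates for $\bar\partial$]{A short proof of supnorm estimates for $\bar\partial$ on product domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fassina and Pan on supnorm estimates for $\dbar$ on products of planar domains. Each iterated Cauchy integral in their solution is divided according to which variable is nearest to its pole. The other variables then separate, and the estimate follows from Green's formula in the plane and the integrability of powers of the logarithm.
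\end{abstract}
\maketitle

\section{Introduction and Main Result}

Consider the equation $\dbar u=f$ on a domain $\Omega\subset\C^n$, where $f$ is a $\dbar$-closed $(0,1)$ form. One would like to find a solution whose supremum is controlled by that of $f$. Henkin \cite{H70} and Grauert and Lieb \cite{GL} did so on strictly pseudoconvex domains, and Kerzman \cite{K} asked about the polydisc. Henkin \cite{H71} treated the bidisc for data that are $C^1$ up to the boundary, and Fassina and Pan \cite{FP} treated products of $n$ planar domains for data in $C^{n-1,\alpha}$. Dong, Pan and Zhang \cite{DPZ} then estimated the canonical solution for continuous data, and Yuan \cite{Y} and Li \cite{Li} did so for bounded data. Li, Long and Luo \cite{LLL} obtained bounded solutions when the factors are Lipschitz.

The purpose of this paper is to give a simpler proof of the theorem of Fassina and Pan, with the same hypotheses and the same operator. Here $C^{m,\alpha}(\Omega)$ consists of the functions whose derivatives of order at most $m$ are bounded and uniformly $\alpha$-H\"older in $\Omega$. These derivatives extend continuously to $\overline\Omega$.

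\begin{theorem}\label{main}
Let $0<\alpha<1$ and $\Omega=D_1\times\dots\times D_n$, where each $D_j\subset\C$ is a bounded domain with $C^{1,\alpha}$ boundary. There are a linear integral operator ${\bf T}$ and a constant $C$ with the following property. For every $\dbar$-closed form $f=\sum_j f_j\,d\bar z_j$ with $f_j\in C^{n-1,\alpha}(\Omega)$, we have ${\bf T}f\in C^{1,\alpha}(\Omega)$, $\dbar{\bf T}f=f$ in $\Omega$, and
\[
\norm{{\bf T}f}_{L^\infty(\Omega)}\le C\norm{f}_{L^\infty(\Omega)}.
\]
\end{theorem}

The operator ${\bf T}$ is due to Chen and McNeal \cite{CM1,CM2} and to Fassina and Pan \cite{FP}. It is a sum of iterated Cauchy integrals of derivatives of $f$, and the difficulty is to remove those derivatives. Since $f$ is closed, each integrand can be written as a derivative of any one of several components $f_j$. The idea of \cite{FP}, which we keep, is to use $f_j$ where $|\zeta_j-z_j|$ is relatively small. In \cite{FP}, and again in \cite{DPZ,Y}, this is done with the weights $|\zeta_j-z_j|^{-2}/\sum_l|\zeta_l-z_l|^{-2}$, while \cite{Li} applies two-variable weights of this kind repeatedly. The weights couple the variables. One must therefore integrate by parts against singular kernels in several variables, bound their mixed derivatives up to order $n-1$, and choose exponents that make every resulting term integrable.

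We use no weights. We take $f_j$ exactly where $r=|\zeta_j-z_j|$ is the smallest of the distances. For fixed $\zeta_j$ this region is a product of planar sets, on each of which the Cauchy kernel is holomorphic. Each remaining variable then costs one factor of order $\log(1/r)$, by a single one-variable inequality. No mixed derivative of a kernel is computed, and no exponents have to be chosen. Dividing a polydisc by comparing coordinatewise distances is not itself new: we recall this device from the integral formulas of Henkin and Polyakov \cite{HP}. We have not seen it used to separate the variables in ${\bf T}$.

Section \ref{prelim} collects the one-variable facts. Section \ref{two} illustrates the estimate in dimension two and is not needed later. Theorem \ref{main} is proved in Section \ref{general}. In Section \ref{bounded}, which is a supplement, we show that the same estimate yields bounded solutions for bounded data.

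\section{Preliminaries}\label{prelim}

Write $dA$ for area measure, $B_r(a)$ for the closed disc of radius $r$ about $a$, and $\norm{\cdot}_\infty$ for the supnorm. The Cauchy transform of a bounded domain $D\subset\C$ is
\[
Tg(z)=\frac1\pi\int_D\frac{g(\zeta)}{z-\zeta}\,dA(\zeta).
\]
We quote one classical result about it. It plays no part in the supnorm estimate.

\begin{proposition}[{\cite[Theorem 1.32]{V}}]\label{vekua}
If $D$ has $C^{1,\alpha}$ boundary, $0<\alpha<1$, then $T$ is bounded from $C^\alpha(D)$ to $C^{1,\alpha}(D)$, and $\partial_{\bar z}Tg=g$ for $g\in C^\alpha(D)$.
\end{proposition}

Let $\Omega$ be as in Theorem \ref{main}. Let $T^j$ be the Cauchy transform of $D_j$ acting in the variable $z_j$, let $\dbar_j=\partial/\partial\bar z_j$, and let $\nabla_j$ be the real gradient in $z_j$. On bounded Borel functions the $T^j$ are bounded in supnorm, and they commute by Fubini's theorem. For $I\subset\{1,\dots,n\}$ put
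\[
T^I=\prod_{i\in I}T^i,\qquad \dbar_I=\prod_{i\in I}\dbar_i,\qquad D_I=\prod_{i\in I}D_i.
\]
We abbreviate $I\setminus\{j\}$ and $I\cup\{j\}$ to $I\setminus j$ and $I\cup j$. A function on $\Omega$ is H\"older as soon as it is so in each variable, uniformly in the others. We need two elementary facts.
\begin{itemize}
\item[(a)] If $h$ is bounded, then $T^jh$ is $\alpha$-H\"older in $z_j$ with constant at most $C\norm h_\infty$. Indeed, $|a^{-1}-b^{-1}|\le2|a-b|^\alpha|a|^{-1-\alpha}$ for $0<|a|\le|b|$, and $|\zeta|^{-1-\alpha}$ is locally integrable. Differences in the other variables pass under the integral sign, so $T^j$ is bounded on $C^\alpha(\Omega)$.
\item[(b)] If $k\notin I$, and $h$ is $C^1$ in $z_k$ with $h$ and $\nabla_kh$ bounded, then $\nabla_kT^Ih=T^I\nabla_kh$, by dominated convergence.
\end{itemize}

Let $d$ be an upper bound for the diameters of the $D_j$. Each $\partial D_j$ is a finite union of rotated Lipschitz graphs, so there is a constant $M$ such that
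\begin{equation}\label{length}
\operatorname{length}\big(\partial D_j\cap B_\rho(a)\big)\le M\rho\qquad\text{for all } j,\ a\in\C,\ \rho>0.
\end{equation}
Set
\[
\lambda(r)=1+\frac M\pi\log_2\frac{2d}{r},\qquad 0<r\le d.
\]
The supnorm estimate rests on the following inequality.

\begin{lemma}\label{green}
Let $D$ be one of the $D_j$, and let $a\in D$ and $0<r\le d$. For every $\varphi\in C^1(\overline D)$,
\[
\bigg|\frac1\pi\int_{D\setminus B_r(a)}\frac{\partial_{\bar\zeta}\varphi(\zeta)}{a-\zeta}\,dA(\zeta)\bigg|\le\lambda(r)\norm\varphi_\infty .
\]
\end{lemma}

\begin{proof}
Write $\rho=|\zeta-a|$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,r]$ and to $1$ on $[r+\epsilon,\infty)$. Green's formula $\int_D\partial_{\bar\zeta}\psi\,dA=\frac1{2i}\int_{\partial D}\psi\,d\zeta$, applied to $\psi=\chi(\rho)\varphi/(a-\zeta)$, gives
\[
\frac1\pi\int_D\frac{\chi(\rho)\,\partial_{\bar\zeta}\varphi}{a-\zeta}\,dA
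=\frac1{2\pi}\int_D\frac{\chi'(\rho)}{\rho}\,\varphi\,dA
+\frac1{2\pi i}\int_{\partial D}\frac{\chi(\rho)\,\varphi}{a-\zeta}\,d\zeta .
\]
In polar coordinates, the first term on the right has modulus at most $\norm\varphi_\infty\int_0^\infty\chi'=\norm\varphi_\infty$. For the second, note that at most $\log_2(2d/r)$ of the annuli $2^mr<\rho\le2^{m+1}r$, $m\ge0$, meet $\partial D$. By \eqref{length}, each contributes at most $2M$ to $\int_{\partial D}\rho^{-1}|d\zeta|$. Thus the right side has modulus at most $\lambda(r)\norm\varphi_\infty$. Now let $\epsilon\to0$.
\end{proof}

\section{Product domains in $\C^2$}\label{two}

For $n=2$ the solution is ${\bf T}f=T^1f_1+T^2f_2-T^1T^2g$, where $g=\dbar_2f_1=\dbar_1f_2$. Only the last term requires an argument. Fix $z\in\Omega$. The part of the integral $T^1T^2g(z)$ over the region $|\zeta_1-z_1|<|\zeta_2-z_2|$ equals
\[
\frac1\pi\int_{D_1}\bigg(\frac1\pi\int_{D_2\setminus B_r(z_2)}\frac{\dbar_2f_1(\zeta_1,\zeta_2)}{z_2-\zeta_2}\,dA(\zeta_2)\bigg)\frac{dA(\zeta_1)}{z_1-\zeta_1},\qquad r=|\zeta_1-z_1|.
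\]
Lemma \ref{green} bounds the expression in parentheses by $\lambda(r)\norm{f_1}_\infty$. On the opposite region we use $g=\dbar_1f_2$ instead. Polar coordinates then give
\[
|T^1T^2g(z)|\le2\big(\norm{f_1}_\infty+\norm{f_2}_\infty\big)\int_0^d\lambda(r)\,dr .
\]
In higher dimensions the only change is that powers of $\lambda$ appear.

\section{The general dimension case}\label{general}

Let $f$ be as in Theorem \ref{main}. For nonempty $I\subset\{1,\dots,n\}$ put
\begin{equation}\label{fI}
f_I=\dbar_{I\setminus j}f_j\in C^{n-|I|,\alpha}(\Omega),\qquad j\in I.
\end{equation}
Since $\dbar_if_j=\dbar_jf_i$, this function does not depend on the choice of $j\in I$. The operator of \cite{FP,CM2} is
\begin{equation}\label{T}
{\bf T}f=\sum_{I\ne\emptyset}(-1)^{|I|-1}\,T^If_I .
\end{equation}
We first check that it gives a solution of the required regularity. The cancellation in the proof is that of \cite{FP}. The observation that $T^l$ restores H\"older continuity in $z_l$ after a singular integral in $z_k$ appears, for $n=2$, in work of Zhang \cite{Z}.

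\begin{lemma}\label{solution}
The function ${\bf T}f$ belongs to $C^{1,\alpha}(\Omega)$ and satisfies $\dbar{\bf T}f=f$.
\end{lemma}

\begin{proof}
Fix $I$ and $k$. We show that $v=\nabla_kT^If_I$ lies in $C^\alpha(\Omega)$. Note that $f_I\in C^{1,\alpha}(\Omega)$ whenever some index is missing from $I$. So if $k\notin I$, then $v=T^I\nabla_kf_I\in C^\alpha(\Omega)$ by (a) and (b).

Suppose that $k\in I$. For any $J\ni k$ and $h\in C^\alpha(\Omega)$, apply Proposition \ref{vekua} in the variable $z_k$ to $T^{J\setminus k}h$. Together with (a), it gives
\begin{equation}\label{slice}
\norm{\nabla_kT^Jh}_{C^\alpha(D_k)}\le C\norm h_{C^\alpha(\Omega)},\quad\text{uniformly in the other variables.}
\end{equation}
Hence $v$ is bounded and $\alpha$-H\"older in $z_k$. It remains to consider $z_l$ for $l\ne k$.
\begin{itemize}
\item If $l\in I$, then $v=T^l(\nabla_kT^{I\setminus l}f_I)$ by (b), and the function in parentheses is bounded by \eqref{slice}. So $v$ is $\alpha$-H\"older in $z_l$ by (a).
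\item If $l\notin I$, take $a,b\in D_l$ and put $h=f_I|_{z_l=a}-f_I|_{z_l=b}$. As $D_l$ is a bounded $C^1$ domain, it contains a path from $b$ to $a$ of length at most $C|a-b|$. Integrating $\nabla_lf_I\in C^\alpha(\Omega)$ along this path gives $\norm h_{C^\alpha(\Omega)}\le C'|a-b|$. By \eqref{slice}, $v|_{z_l=a}-v|_{z_l=b}=\nabla_kT^Ih=O(|a-b|)$.
\end{itemize}
This proves that ${\bf T}f\in C^{1,\alpha}(\Omega)$. Finally, if $I\ne\emptyset$ and $k\notin I$, then (b) and Proposition \ref{vekua} give
\begin{equation}\label{cancel}
\dbar_kT^If_I=T^If_{I\cup k}=\dbar_kT^{I\cup k}f_{I\cup k}.
\end{equation}
The terms $I$ and $I\cup k$ have opposite signs in \eqref{T}, so they cancel in $\dbar_k{\bf T}f$. What is left is $\dbar_kT^kf_k=f_k$.
\end{proof}

Next we iterate Lemma \ref{green}. For $z\in\Omega$ and $0<r\le d$, let $\mu_l^r$ be the finite complex measure on $D_l$ obtained by restricting $dA(\zeta_l)/\big(\pi(z_l-\zeta_l)\big)$ to $D_l\setminus B_r(z_l)$. Let $\mu_J^r$ be the product of the $\mu_l^r$ over $l\in J$.

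\begin{lemma}\label{iterate}
For $J\subset\{1,\dots,n\}$ and $\varphi\in C^{|J|}(\overline{D_J})$,
\[
\bigg|\int_{D_J}\dbar_J\varphi\;d\mu_J^r\bigg|\le\lambda(r)^{|J|}\norm\varphi_\infty .
\]
\end{lemma}

\begin{proof}
We use induction on $|J|$. For $J=\emptyset$ there is no integration and nothing to prove. Otherwise choose $l\in J$ and set
\[
\psi(\zeta_l)=\int_{D_{J\setminus l}}\dbar_{J\setminus l}\varphi\;d\mu^r_{J\setminus l}.
\]
By induction, $\norm\psi_\infty\le\lambda(r)^{|J|-1}\norm\varphi_\infty$. The measure $\mu^r_{J\setminus l}$ is finite and does not depend on $\zeta_l$. Therefore $\psi\in C^1(\overline{D_l})$, and the integral to be estimated is $\int_{D_l}\dbar_l\psi\,d\mu_l^r$. Apply Lemma \ref{green} to $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After Lemma \ref{solution}, only the estimate remains. Fix $z\in\Omega$ and $I\neq\emptyset$, and suppress the variables $z_l$ with $l\notin I$. Up to a null set, $D_I$ is the disjoint union of the sets
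\[
E_j=\big\{\zeta\in D_I:\ |\zeta_j-z_j|<|\zeta_l-z_l|\ \text{ for all } l\in I\setminus j\big\},\qquad j\in I.
\]
For fixed $\zeta_j$, the section of $E_j$ is the product of the sets $D_l\setminus B_r(z_l)$, $l\in I\setminus j$, where $r=|\zeta_j-z_j|$. On $E_j$ we write $f_I=\dbar_{I\setminus j}f_j$. The integral $T^If_I(z)$ converges absolutely, so Fubini's theorem gives
\[
T^If_I(z)=\sum_{j\in I}\frac1\pi\int_{D_j}\bigg(\int_{D_{I\setminus j}}\dbar_{I\setminus j}f_j\;d\mu_{I\setminus j}^{\,|\zeta_j-z_j|}\bigg)\frac{dA(\zeta_j)}{z_j-\zeta_j}.
\]
Apply Lemma \ref{iterate} to the inner integral, and use polar coordinates about $z_j$ in the outer one. We get
\[
|T^If_I(z)|\le2\sum_{j\in I}\norm{f_j}_\infty\int_0^d\lambda(r)^{|I|-1}\,dr .
\]
For each $j$ we have $\sum_{I\ni j}\lambda^{|I|-1}=(1+\lambda)^{n-1}$. Summing over $I$, we obtain
\begin{equation}\label{final}
\norm{{\bf T}f}_\infty\le2\int_0^d\big(1+\lambda(r)\big)^{n-1}dr\;\sum_{j=1}^n\norm{f_j}_\infty .
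\end{equation}
The integral is finite, because every power of $\log(1/r)$ is integrable at $0$.
\end{proof}

\section{Bounded data}\label{bounded}

The proof of \eqref{final} uses nothing about the $D_j$ except Green's formula, the bound $d$, and \eqref{length}. It therefore combines directly with the usual argument by exhaustion and weak limits, as found in \cite{DPZ,Li}. For Lipschitz domains the following statement is known \cite{LLL}. We do not recover the estimates of \cite{DPZ,Y,Li} for the canonical solution, or those in $L^p$.

\begin{theorem}
Let $\Omega=D_1\times\dots\times D_n$, where each $D_j\subset\C$ is a bounded open set whose boundary lies in finitely many rotated Lipschitz graphs. There is a constant $C$ such that every $(0,1)$ form $f$ with components in $L^\infty(\Omega)$ and $\dbar f=0$ can be written as $f=\dbar u$ with $\norm u_\infty\le C\norm f_\infty$. Both equations are meant in the sense of distributions.
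\end{theorem}

\begin{proof}
Tile the plane with a grid of closed squares of side $\delta$, and let $D_j^\delta$ be the interior of the union of the squares contained in $D_j$. Then $\Omega^\delta=\prod_jD_j^\delta$ is relatively compact in $\Omega$, and it contains any given compact subset of $\Omega$ when $\delta$ is small. Green's formula holds on $D_j^\delta$, by summation over the squares.

We claim that the $D_j^\delta$ satisfy \eqref{length} with $M$ independent of $\delta$. If $\rho\le\delta$, the grid lines have total length at most $12\rho$ in $B_\rho(a)$. Suppose that $\rho>\delta$. Every edge of $\partial D_j^\delta$ is a side of a square that meets both $D_j$ and its complement, and hence meets $\partial D_j$. If the edge meets $B_\rho(a)$, this square lies in $B_{3\rho}(a)$. The part of a Lipschitz graph in $B_{3\rho}(a)$ lies in an arc of length $O(\rho)$, which meets $O(\rho/\delta)$ squares. The edges in question thus have total length $O(\rho)$, as claimed.

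Mollifying $f$ at a sufficiently small scale gives smooth $\dbar$-closed forms $f^\delta$ near $\overline{\Omega^\delta}$, with $\norm{f^\delta}_\infty\le\norm f_\infty$ and $f^\delta\to f$ in $L^1_{\rm loc}(\Omega)$ as $\delta\to0$. Let $u^\delta$ be given on $\Omega^\delta$ by formula \eqref{T} for the domain $\Omega^\delta$ and the form $f^\delta$, and let $u^\delta=0$ elsewhere. Since $1/(\pi\zeta)$ is a fundamental solution of $\partial_{\bar\zeta}$, identity \eqref{cancel} holds in the sense of distributions, and so $\dbar u^\delta=f^\delta$ in $\Omega^\delta$. By \eqref{final}, $\norm{u^\delta}_\infty\le C\norm f_\infty$ with $C$ independent of $\delta$. Along some sequence $\delta\to0$, the $u^\delta$ have a weak-$*$ limit $u\in L^\infty(\Omega)$. It satisfies the same bound and solves $\dbar u=f$.
\end{proof}

\begin{thebibliography}{CM20b}

\bibitem[CM20a]{CM1} L. Chen and J. D. McNeal, \emph{A solution operator for $\bar\partial$ on the Hartogs triangle and $L^p$ estimates}, Math. Ann. 376 (2020), 407--430; arXiv:1710.04704.

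\bibitem[CM20b]{CM2} L. Chen and J. D. McNeal, \emph{Product domains, multi-Cauchy transforms, and the $\bar\partial$ equation}, Adv. Math. 360 (2020); arXiv:1904.09401.

\bibitem[DPZ20]{DPZ} R. X. Dong, Y. Pan and Y. Zhang, \emph{Uniform estimates for the canonical solution to the $\bar\partial$-equation on product domains}, arXiv:2006.14484.

\bibitem[FP19]{FP} M. Fassina and Y. Pan, \emph{Supnorm estimates for $\bar\partial$ on product domains in $\C^n$}, arXiv:1903.10475.

\bibitem[GL70]{GL} H. Grauert and I. Lieb, \emph{Das Ramirezsche Integral und die L\"osung der Gleichung $\bar\partial f=\alpha$ im Bereich der beschr\"ankten Formen}, Rice Univ. Studies 56 (1970), 29--50.

\bibitem[H70]{H70} G. M. Henkin, \emph{Integral representation of functions in strictly pseudoconvex domains and applications to the $\bar\partial$-problem}, Mat. Sb. 82 (1970), 300--308.

\bibitem[H71]{H71} G. M. Henkin, \emph{A uniform estimate for the solution of the $\bar\partial$-problem in a Weil region}, Uspekhi Mat. Nauk 26 (1971), no. 3, 211--212.

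\bibitem[HP84]{HP} G. M. Henkin and P. L. Polyakov, \emph{Prolongement des fonctions holomorphes born\'ees d'une sous-vari\'et\'e du polydisque}, C. R. Acad. Sci. Paris S\'er. I Math. 298 (1984), 221--224.

\bibitem[K71]{K} N. Kerzman, \emph{H\"older and $L^p$ estimates for solutions of $\bar\partial u=f$ in strongly pseudoconvex domains}, Comm. Pure Appl. Math. 24 (1971), 301--379.

\bibitem[L22]{Li} S.-Y. Li, \emph{Solving the Kerzman's problem on the sup-norm estimate for $\bar\partial$ on product domains}, arXiv:2211.01507; see also arXiv:2307.04951.

\bibitem[LLL24]{LLL} S.-Y. Li, S. Long and J. Luo, \emph{$\bar\partial$-estimates on the product of bounded Lipschitz domain}, arXiv:2409.00293.

\bibitem[V62]{V} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem[Y22]{Y} Y. Yuan, \emph{Uniform estimates of the Cauchy-Riemann equation on product domains}, arXiv:2207.02592.

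\bibitem[Z21]{Z} Y. Zhang, \emph{Optimal H\"older regularity for the $\bar\partial$ problem on product domains in $\C^2$}, arXiv:2103.04517.

\end{thebibliography}

\end{document}
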